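\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{proposition*}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}

\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\Nn}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{An elementary Markovian reduction for time-sensitive testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent A betting test rejects the null when a gambler's wealth reaches a threshold. Clerico, Wegel, Azangulov and Rebeschini showed that, for any non-negative, non-increasing reward on the rejection time, strategies that see only the round and the current wealth achieve the same optimal value as strategies that see the whole history. Their argument rests on a theorem of Borel dynamic programming. We give a short proof that needs only Fubini's theorem and monotone convergence. Since a richer gambler can copy a poorer one, the value is monotone in the wealth. It is therefore enough to cut the wealth axis into intervals of nearly constant value and to play, on each interval, a bet that is good at its left endpoint. The proof works on arbitrary measurable spaces. It also shows that the value function is Borel and solves the Bellman equation, recovers the equivalence between betting and e-processes for simple hypotheses, and extends to the expected rejection time.
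\end{abstract}

\section{Introduction}

In testing by betting, evidence against a hypothesis is measured by the wealth of a gambler whose bets are at best fair when that hypothesis holds \citep{ramdas2023game}. Every betting strategy gives a valid sequential test, so the strategy can be chosen to make rejection come early. \citet{taga2026learning} treat this choice as a control problem with a fixed deadline. \citet{clerico2026time} allow a general non-increasing reward on the rejection time. Their main structural result, the \emph{Markovian reduction}, says that the gambler may forget everything except the round and the current wealth without lowering the optimal value.

The obstacle to proving this is measurability. The set of bets may be infinite-dimensional, with no compactness or continuity. One must show that a supremum over uncountably many strategies can be integrated, and that a good bet can be chosen as a measurable function of the wealth. \citet{clerico2026time} build an auxiliary control model, transfer each strategy to it through regular conditional distributions, and leave the remaining work to a theorem of \citet{schal1987stationary} on stationary policies.

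The general theory of dynamic programming offers other routes. The shortest we know first replaces a strategy by a randomised Markov one with the same one-time marginals \citep{derman1966note,strauch1966negative}, and then removes the randomisation \citep{feinberg1982nonrandomized}. It needs disintegration and a measurable way of sampling from a kernel. One can also use a selection theorem, as in \citet{blackwell1964memoryless}, or analytic sets and universally measurable policies, as in \citet{bertsekas1978stochastic}. All these arguments depend on the structure of standard Borel spaces. The obstacle disappears for countably many states \citep{vanhee1978markov}, but wealth ranges over a continuum.

Our observation is that the order of the real line does all the work. The value is non-decreasing in the wealth, so it is Borel. Moreover, a bet that is nearly optimal at some wealth remains so at any larger wealth of nearly the same value, so only countably many bets have to be chosen. The ingredients have precedents. Monotonicity in the fortune, and tracking the value along a strategy that nearly conserves it, are familiar from \citet{dubins1965gamble}. The closest earlier argument we know comes from optimal dividend problems, where the dynamic programming principle is proved by rounding the surplus down to a grid and following a strategy that is nearly optimal at the grid point (\citealp{azcue2005optimal}; see also \citealp{tian2018optimal}). There the grid comes from continuity of the value, which fails in our setting. We instead cut along the level sets of the value, and keep only one action on each piece.

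The main contribution is the resulting proof of the Markovian reduction. It uses no auxiliary model, randomised policy, disintegration or selection theorem, and it quotes no result from dynamic programming. It also gives more than the original statement, since the spaces may be arbitrary and the policies may be taken piecewise constant in the wealth. With a few further lines, the same argument establishes the Bellman equation, reproves the e-process equivalence of \citet{clerico2026time}, and covers the expected rejection time.

\paragraph{Paper structure.}
Section~\ref{sec:control} sets up the problem. Section~\ref{sec:markov} states the reduction and explains its proof. Sections~\ref{sec:simple} and~\ref{sec:linear} treat e-processes and the linear reward, and Section~\ref{sec:discussion} discusses the scope of the method. Conventions are listed in Appendix~\ref{app:notation} and proofs are in Appendix~\ref{app:proofs}. The complete proof of the main theorem is Appendix~\ref{app:main}.

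\section{Testing-by-betting as a control problem}\label{sec:control}

Fix a level $\alpha\in(0,1)$, a measurable space $\X$ of observations, and a probability measure $\pi_1$ on $\X$, the alternative. The symbol $\E$ denotes expectation when $x_1,x_2,\dots$ are i.i.d.\ with law $\pi_1$. Bets are described by a non-empty measurable space $\A$ of \emph{actions} and a measurable map $\phi:\A\times\X\to\R_+$: playing $a$ and observing $x$ multiplies the wealth by $\phi(a,x)$. In a testing problem, each $\phi(a,\,\cdot\,)$ has mean at most one under the null. That condition is needed only in Section~\ref{sec:simple}.

A \emph{policy} $A^\infty=(A_t)_{t\geq1}$ consists of measurable maps $A_t:\X^{t-1}\to\A$. In particular, $A_1$ is a single action. From an initial wealth $w\geq0$, the wealth and the rejection time are
$$W_t=w\prod_{s=1}^t\phi\big(A_s(x^{s-1}),x_s\big)\,,\qquad \tau_w^{A^\infty}=\inf\{t\geq0\,:\,W_t\geq\alpha^{-1}\}\,.$$
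The test itself starts from $w=1$, and in that case we drop the subscript. A \emph{reward function} is a non-increasing $R:\Nn\cup\{\infty\}\to\R_+$ with $R(\infty)=0$. The goal is to maximise $\E[R(\tau^{A^\infty})]$.

A \emph{Markov policy} $a^\infty=(a_t)_{t\geq0}$ consists of Borel maps $a_t:[0,\alpha^{-1})\to\A$. It plays $a_t(W_t)$ in round $t+1$ if $W_t<\alpha^{-1}$, and some fixed action otherwise. For each initial wealth $w$ this defines a policy, whose rejection time we write as $\tau_w^{a^\infty}$. We call $a^\infty$ a \emph{step policy} if, for each $t$, there is a countable partition of $[0,\alpha^{-1})$ into intervals on each of which $a_t$ is constant. Such maps are automatically Borel.

\section{Markovian reduction and Bellman equation}\label{sec:markov}

Theorem~1 of \citet{clerico2026time} is the first equality below, for $w=1$ and standard Borel $\X$ and $\A$.

\begin{theorem}\label{thm:markov}
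For every reward function $R$ and every $w\in[0,\alpha^{-1})$,
$$\sup_{A^\infty}\E[R(\tau_w^{A^\infty})]=\sup_{a^\infty\text{ Markov}}\E[R(\tau_w^{a^\infty})]=\sup_{a^\infty\text{ step}}\E[R(\tau_w^{a^\infty})]\,.$$
\end{theorem}

The proof works with the value functions over \emph{all} policies,
\begin{equation}\label{eq:value}
V_t(w)=\sup_{A^\infty}\E[R(t+\tau_w^{A^\infty})]\,,\qquad t\in\Nn\,,\ w\in\R_+\,.
\end{equation}
These are non-decreasing in $w$, because the same bets reach the threshold no later from a larger initial wealth. Fixing the first observation gives the easy half of the Bellman equation,
\begin{equation}\label{eq:sub}
V_t(u)\leq\sup_{a\in\A}\int_\X V_{t+1}\big(u\phi(a,x)\big)\,\dd\pi_1(x)\,,\qquad t\in\Nn\,,\ u\in[0,\alpha^{-1})\,.
\end{equation}
We split $[0,\alpha^{-1})$ into countably many intervals, each containing its left endpoint, on which $V_t$ varies by at most $\eps$. Throughout each interval we play an action that \eqref{eq:sub} provides at the left endpoint. This loses at most $\eps$ of value per round, and summing the losses proves the theorem.

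\citet{clerico2026time} define the value function through Markov policies, which gives the same function by Theorem~\ref{thm:markov} applied to $R(t+\,\cdot\,)$. They state its Bellman recursion formally, with the caveat that the function might not be Borel. The next result removes the caveat.

\begin{proposition}\label{prop:bellman}
For every reward function, each $V_t$ is non-decreasing, hence Borel, and equals $R(t)$ on $[\alpha^{-1},\infty)$. Moreover, \eqref{eq:sub} holds with equality.
\end{proposition}

The value need not be continuous. Take $\X=\{0,1\}$, $\pi_1(\{1\})=p>0$ and $R(t)=\one_{\{t\leq1\}}$, with $\A=(1/2,1)$, $\phi(a,1)=2a$ and $\phi(a,0)=2(1-a)$. Then $V_0(w)=p\,\one_{\{w>1/(2\alpha)\}}$ for $w<\alpha^{-1}$. Any finite set of actions earns nothing from a wealth close enough to $1/(2\alpha)$. So a policy that is nearly optimal from every wealth may need infinitely many intervals.

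\section{Simple-vs-simple case: e-processes and sequential tests}\label{sec:simple}

Suppose now that the null is a single measure $\pi_0$, with $\pi_1\ll\pi_0$. We call $(\A,\phi)$ \emph{full} if every $\phi(a,\,\cdot\,)$ has $\pi_0$-mean at most one, and every probability density with respect to $\pi_0$ agrees $\pi_0$-almost everywhere with some $\phi(a,\,\cdot\,)$. The canonical action space of \citet{clerico2026time}, whose actions are the laws $\nu\ll\pi_0$ with $\phi(\nu,\,\cdot\,)=\dd\nu/\dd\pi_0$, is full by definition.

A \emph{sequential test} is a stopping time $\sigma$ at which the null is rejected, and its \emph{size} is $\pi_0^\otimes(\sigma<\infty)$. An \emph{e-process} $U^\infty=(U_t)_{t\geq0}$ is a non-negative adapted process with $\E_{\pi_0^\otimes}[U_\sigma]\leq1$ for all stopping times $\sigma$. It rejects at $\tau^{U^\infty}=\inf\{t\geq0:U_t\geq\alpha^{-1}\}$. The following contains Theorem~2 of \citet{clerico2026time}.

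\begin{theorem}\label{thm:eprocess}
Let $\pi_1\ll\pi_0$ and let $(\A,\phi)$ be full. For every reward function $R$,
$$\sup_{\sigma\text{ of size}\,\leq\,\alpha}\E[R(\sigma)]=\sup_{U^\infty}\E[R(\tau^{U^\infty})]=\sup_{A^\infty}\E[R(\tau^{A^\infty})]=\sup_{a^\infty\text{ Markov}}\E[R(\tau^{a^\infty})]\,.$$
\end{theorem}

The original proof dominates an e-process by a martingale, using \citet{ramdas2020admissible}, and then factors the martingale measurably into bets. We only check that the best reward among tests of size at most $\alpha w$ is monotone in $w$ and satisfies \eqref{eq:sub}. The check treats the conditional rejection probability as the level left to spend, an idea found in \citet{muller2004general} and developed by \citet{koning2025anytime}.

\section{Linear reward}\label{sec:linear}

Minimising the expected rejection time corresponds to $R(t)=-t$, a case that \citet{clerico2026time} leave for future work. On standard Borel spaces, the reduction to Markov policies for this objective follows from \citet{feinberg1982nonrandomized}. Our argument gives it directly, in the general setting of Section~\ref{sec:control}.

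\begin{proposition}\label{prop:linear}
We have $\inf_{A^\infty}\E[\tau^{A^\infty}]=\inf_{a^\infty\text{ step}}\E[\tau^{a^\infty}]$, where both sides may be infinite.
\end{proposition}

\section{Discussion}\label{sec:discussion}

The proof is short because, at each round, the state is one real number and more of it is always better. It does not replace the general theorems cited above, which need no such order. For instance, a prior over several alternatives would add the posterior to the state, and the partition into intervals would no longer apply.

The method also gives near-optimality only, which is all that Theorem~\ref{thm:markov} asserts. On standard Borel spaces, the theorem of \citet{feinberg1982nonrandomized} matches any given policy by a Markov one with no loss, from a fixed initial wealth. Finally, our intervals depend on the value function, so the construction is not a numerical scheme.

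\paragraph{LLM usage.} This note, including its proofs, was written by a large language model.

\appendix

\section{Notation and conventions}\label{app:notation}

The set $\Nn$ includes $0$, and $\R_+=[0,\infty)$. A history is written $x^t=(x_1,\dots,x_t)$, and $\pi^\otimes$ is the i.i.d.\ law on $\X^\infty$ with marginal $\pi$. Stopping times take values in $\Nn\cup\{\infty\}$ and refer to the filtration generated by the coordinates, which is trivial at time $0$. We set $\inf\emptyset=\infty$ and $s\wedge t=\min\{s,t\}$. A single point counts as an interval. The requirement $R(\infty)=0$ is only a normalisation, since a constant can be subtracted from $R$.

\section{Deferred proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:markov}}\label{app:main}

\begin{theorem*}[Markovian reduction]
For every reward function $R$ and every $w\in[0,\alpha^{-1})$, the supremum of $\E[R(\tau_w)]$ is the same over all policies, over Markov policies, and over step policies.
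\end{theorem*}

We begin with the construction of the step policy.

\begin{lemma}\label{lem:step}
Suppose that $R(t)=0$ for $t\geq N$. Let $V_t:\R_+\to[0,R(t)]$, $t\in\Nn$, be any non-decreasing functions satisfying \eqref{eq:sub}. For every $\eps>0$ there is a step policy $a^\infty$ such that
$$\E[R(\tau_w^{a^\infty})]\geq V_0(w)-N\eps\qquad\text{for all }w\in\R_+\,.$$
\end{lemma}

\begin{proof}
Fix $t$. As $V_t$ is non-decreasing, the bands
$$B_k=\{w\in[0,\alpha^{-1})\,:\,k\eps<V_t(w)\leq(k+1)\eps\}\,,\qquad k\in\mathbb Z\,,$$
are intervals. If a non-empty band has no least element, cut it into left-closed intervals at a sequence of its points decreasing to its infimum. This partitions $[0,\alpha^{-1})$ into countably many intervals, each of which lies in a band and has a least element.

Let $I\subseteq B_k$ be one of them, and let $u=\min I$. Since $V_t(u)>k\eps$, there is an action $a$ for which the integral in \eqref{eq:sub} exceeds $k\eps$. Set $a_t=a$ on $I$. As $V_{t+1}$ is non-decreasing, every $w\in I$ satisfies
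\begin{equation}\label{eq:loss}
\int_\X V_{t+1}\big(w\phi(a_t(w),x)\big)\,\dd\pi_1(x)\geq\int_\X V_{t+1}\big(u\phi(a,x)\big)\,\dd\pi_1(x)>k\eps\geq V_t(w)-\eps\,.
\end{equation}

Now run the step policy $(a_t)_{t\geq0}$ from any $w\in\R_+$. Let $\tau$ be its rejection time and put $Y_t=V_{t\wedge\tau}(W_{t\wedge\tau})$. On $\{\tau\leq t\}$ we have $Y_{t+1}=Y_t$. On $\{\tau>t\}$, by \eqref{eq:loss}, the integral of $Y_{t+1}$ over $x_{t+1}$ is at least $Y_t-\eps$. Hence $\E[Y_{t+1}]\geq\E[Y_t]-\eps$. The claim follows because $Y_0=V_0(w)$ and $Y_N\leq R(N\wedge\tau)=R(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
Define $V_t$ by \eqref{eq:value}, so that $0\leq V_t\leq R(t)$. For a fixed policy, the wealth is proportional to $w$, so $\tau_w^{A^\infty}$ is non-increasing in $w$. Thus $V_t$ is non-decreasing, and in particular Borel.

Let $u<\alpha^{-1}$, and let $A^\infty$ be a policy with first action $a$. Once the first observation is fixed at $x$, the maps $(A_{s+1}(x,\,\cdot\,))_{s\geq1}$ form a policy, which starts one round later from wealth $u\phi(a,x)$. By Fubini's theorem,
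$$\E[R(t+\tau_u^{A^\infty})]\leq\int_\X V_{t+1}\big(u\phi(a,x)\big)\,\dd\pi_1(x)\,.$$
Taking the supremum over $A^\infty$ gives \eqref{eq:sub}.

If $R$ vanishes from some time on, Lemma~\ref{lem:step} shows that step policies come arbitrarily close to $V_0(w)$. The three classes of policies are nested, so the three suprema agree. For general $R$, the rewards $R_N(t)=R(t)\one_{\{t<N\}}$ increase to $R$ on $\Nn\cup\{\infty\}$. By monotone convergence, each supremum for $R$ is the supremum over $N$ of its counterpart for $R_N$, so they agree again.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bellman}}

\begin{proposition*}
Each $V_t$ in \eqref{eq:value} is non-decreasing and equals $R(t)$ on $[\alpha^{-1},\infty)$, and \eqref{eq:sub} is an equality.
\end{proposition*}

\begin{proof}
Monotonicity and \eqref{eq:sub} were proved above for every reward function, and $\tau_w^{A^\infty}=0$ when $w\geq\alpha^{-1}$. For the reverse inequality, fix $t$, $u<\alpha^{-1}$ and $a\in\A$, and let $V^N_s$ be the value functions of $R_N$. Apply Lemma~\ref{lem:step} to the reward $R_N(t+1+\,\cdot\,)$ and the functions $(V^N_{t+1+s})_{s\geq0}$. It gives a single step policy that earns at least $V^N_{t+1}(w)-N\eps$ from every wealth $w$. Playing $a$ first and this policy afterwards shows that
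$$V_t(u)\geq\int_\X V^N_{t+1}\big(u\phi(a,x)\big)\,\dd\pi_1(x)-N\eps\,.$$
Let $\eps\to0$ and then $N\to\infty$. Since $V^N_{t+1}$ increases to $V_{t+1}$, monotone convergence completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eprocess}}

\begin{theorem*}[Simple-vs-simple equivalence]
If $\pi_1\ll\pi_0$ and $(\A,\phi)$ is full, then tests of size at most $\alpha$, e-processes, policies and Markov policies all have the same optimal expected reward.
\end{theorem*}

\begin{proof}
Under $\pi_0^\otimes$, the wealth of a policy is a non-negative supermartingale starting at one, hence an e-process. The rejection time of an e-process has size at most $\alpha$, since for every $n$
$$\alpha^{-1}\pi_0^\otimes(\tau^{U^\infty}\leq n)\leq\E_{\pi_0^\otimes}[U_{\tau^{U^\infty}\wedge n}]\leq1\,.$$
It remains to bound the value of tests by that of Markov policies. By monotone convergence we may assume that $R$ vanishes from some time on. Put
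$$\bar V_t(w)=\sup\big\{\E[R(t+\sigma)]\,:\,\sigma\text{ is a test of size at most }\alpha w\big\}\,.$$
The test $\sigma\equiv\infty$ is always allowed, so $\bar V_t$ takes values in $[0,R(t)]$, and it is clearly non-decreasing. By Lemma~\ref{lem:step}, it suffices to check that these functions satisfy \eqref{eq:sub}.

Let $u<\alpha^{-1}$ and let $\sigma$ have size $p\leq\alpha u<1$. The event $\{\sigma=0\}$ is either empty or all of $\X^\infty$, so $\sigma\geq1$. For each $x\in\X$, the section $\sigma_x=\sigma(x,\,\cdot\,)-1$ is again a test. By Fubini's theorem, its size $h(x)$ is measurable in $x$ and $\int h\,\dd\pi_0=p$. Choose $a\in\A$ with $h=p\,\phi(a,\,\cdot\,)$, $\pi_0$-almost everywhere. This is possible by fullness if $p>0$, and any action works if $p=0$. Since $\pi_1\ll\pi_0$, the test $\sigma_x$ has size at most $\alpha u\phi(a,x)$ for $\pi_1$-almost every $x$. Therefore
$$\E[R(t+\sigma)]=\int_\X\E[R(t+1+\sigma_x)]\,\dd\pi_1(x)\leq\int_\X\bar V_{t+1}\big(u\phi(a,x)\big)\,\dd\pi_1(x)\,.$$
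Taking the supremum over $\sigma$ gives \eqref{eq:sub}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:linear}}

\begin{proposition*}
The infimum of the expected rejection time is the same over all policies and over step policies.
\end{proposition*}

\begin{proof}
Define $V_t$ by \eqref{eq:value} with $R(t)=-t$ and $R(\infty)=-\infty$, so that $V_t$ takes values in $[-\infty,-t]$. We may assume $V_0(1)>-\infty$, as otherwise both infima are infinite. Monotonicity and \eqref{eq:sub} follow as in the proof of Theorem~\ref{thm:markov}, since Fubini's theorem applies to non-positive integrands.

Construct $a_t$ as in Lemma~\ref{lem:step}, with $\eps_t=2^{-t-1}\eps$ in place of $\eps$. The bands now omit the interval where $V_t=-\infty$, on which we play any fixed action. The left side of \eqref{eq:loss} is then at least $V_t(w)-\eps_t$ for every $w<\alpha^{-1}$. Starting from wealth one, we get $\E[Y_{t+1}]\geq\E[Y_t]-\eps_t$ as before. Since $Y_n\leq-(n\wedge\tau)$, it follows that
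$$\E[n\wedge\tau]\leq-V_0(1)+\eps=\inf_{A^\infty}\E[\tau^{A^\infty}]+\eps$$
for every $n$. Letting $n\to\infty$ gives a step policy within $\eps$ of the infimum.
\end{proof}

\end{document}
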